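\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Slowly varying population heterogeneity in the fractional master equation and an exact criterion for reproducing strong memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which random walks with strong memory can be reproduced exactly by a heterogeneous population of walkers whose steps have no effect on their future motion. The next step of the memory walk is drawn according to an arbitrary smooth, positive function of the past step frequencies. These frequencies are assumed to converge, which is automatic for nearest-neighbor walks on the line. We prove that a population with slowly varying transition probabilities has the same law of entire trajectories if and only if an explicit entropy inequality holds. In particular, the elephant random walk in $d$ dimensions is reproduced precisely when its memory parameter satisfies $p\ge 1/(2d)$, and we find its population in closed form. On the line, increasing rules with one fixed point and majority rules are also reproduced, while some strictly increasing rules with a metastable state are not. The results extend to the fractional master equation by subordination.
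\end{abstract}

\maketitle

\section{Introduction}

Anomalous transport is often modelled by random walks whose next step depends on all earlier ones. The standard example of such strong memory is the elephant random walk \cite{ST,BL}, which is equivalent to an urn model \cite{BaurBertoin}. Its nonlinear versions, including majority rules \cite{FranchiniMaj,MRS}, are the urns of Hill, Lane and Sudderth \cite{HLS80,FranchiniRev}. For objects such as intracellular vesicles, it is unclear where a record of past steps could be kept.

Fedotov and Han \cite{FH} proposed population heterogeneity as an explanation. They gave each walker in the fractional master equation a fixed, Beta distributed bias. The ensemble then has the transition probabilities of a P\'olya urn, an effect they named ensemble self-reinforcement. A fixed bias, however, makes the steps exchangeable, and this is very restrictive. The only exchangeable two-color urn processes are the P\'olya, independent and constant sequences \cite{HLS87}; see \cite{SS} for more colors. The elephant random walk is therefore excluded for all $1/2<p<1$.

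Several results go beyond exchangeability. Asymptotic exchangeability \cite{BPR,BC} describes only the remote tail of a sequence. The representation theorem for local exchangeability \cite{Campbell} requires infinitely many observations arbitrarily close to each index. Mean-field measures of low complexity are close to mixtures of product measures \cite{EG,Austin}, but with an error of $o(n)$ out of $n$ coordinates, which can exceed the displacement of the walk. We know of no earlier criterion for the exact reproduction of a general memory rule.

In this paper we obtain such a criterion. The bias of each walker is allowed to vary slowly, without feedback from its steps. We first construct a population explicitly for the elephant random walk, with the model of \cite{FH} as a limiting case. We then prove a necessary and sufficient condition for nonlinear rules with any finite set of jumps. Spatial disorder and nonuniform weighting of the past are not considered.

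\section{Fractional master equation with slowly varying random transition probabilities}

Consider $m\ge2$ distinct nonzero jumps $a_1,\dots,a_m$. We record the $n$th step as the unit vector $\xi_n=e_j\in\mathbb R^m$ if the jump is $a_j$. The step counts and frequencies are $S_n=\xi_1+\dots+\xi_n$ and $z_n=S_n/n$, and the position is $X_n=\sum_ja_jS_{n,j}$. Let $\Delta$ be the simplex of probability vectors, $T=\{v\in\mathbb R^m:\sum_jv_j=0\}$, and $|\cdot|$ the Euclidean norm.

A \emph{population} is a random sequence $q=(q_1,q_2,\dots)$ in $\Delta$. Each walker receives its own sequence before it moves and then takes independent steps with these probabilities. The ensemble probability of a step sequence $\omega$ is
\begin{equation}
\Prob\{\xi_1=\omega_1,\dots,\xi_n=\omega_n\}=\E\prod_{k=1}^n q_k\cdot\omega_k .
\label{ensemble}
\end{equation}
With Mittag-Leffler waiting times, the probability $P_n(x,t|q)$ of being at $x$ at time $t$ after exactly $n$ jumps obeys
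\begin{equation}
\frac{\partial P_n}{\partial t}=-i_n(x,t)+\sum_{j=1}^m q_{n,j}\,i_{n-1}(x-a_j,t),
\qquad i_n=\tau_0^{-\mu}\mathcal D_t^{1-\mu}P_n .
\label{fme}
\end{equation}
Here $0<\mu\le1$, $\mathcal D_t^{1-\mu}$ is the Riemann--Liouville derivative, and the sum is absent for $n=0$. For two jumps $\pm a$ and constant $q_n$, summing over $n$ gives the equation studied in \cite{FH}. The position at time $t$ is $X_{N_\mu(t)}$, where $N_\mu$ is an independent fractional Poisson process \cite{Laskin}.

We compare this with a homogeneous ensemble that follows the strong memory rule
\begin{equation}
\Prob\{\xi_{n+1}=e_j\,|\,\xi_1,\dots,\xi_n\}=g_j(z_n),\qquad n\ge1,
\label{rule}
\end{equation}
with an arbitrary law for the first step. A population \emph{reproduces} this walk if Eq.~\eqref{ensemble} gives its probabilities for every $n$ and $\omega$. Both models run on the same independent clock, so this is equivalent to equality of their laws in continuous time.

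We assume that $g:\Delta\to\Delta$ is twice continuously differentiable with strictly positive components, and that $z_n$ converges almost surely to a possibly random limit $\Theta$. Convergence always holds for $m=2$ \cite{HLS80} and for linear $g$ \cite{AK}. The law of large numbers for the martingale differences $\xi_{n+1}-g(z_n)$ gives $g(\Theta)=\Theta$. Hence the support $\Sigma$ of $\Theta$ is a compact set of fixed points in the interior of $\Delta$.

Without a restriction on $q$, every walk is reproduced by taking $q_n=\xi_n$. Which walks can be reproduced by biases that vary slowly? For $\pi\in\Sigma$ and measurable $f:[0,1]\to\Delta$, define
\begin{equation}
J_\pi[f]=\int_0^1\sum_{j=1}^m f_j(s)\ln\frac{g_j(\bar f(s))}{\pi_j}\,ds,
\qquad \bar f(s)=\frac1s\int_0^sf(s')\,ds' .
\label{J}
\end{equation}
Our main result is that \emph{the following three statements are equivalent.}
\begin{enumerate}
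\item[(a)] The walk \eqref{rule} is reproduced by a population in which $q_n$ converges in probability.
\item[(b)] The walk \eqref{rule} is reproduced by a population with
$\liminf_{n\to\infty}n^{-1}\sum_{k\le n}\E|q_{k+1}-q_k|=0$.
\item[(c)] $J_\pi[f]\ge0$ for every $\pi\in\Sigma$ and every $f$.
\end{enumerate}
Clearly (a) implies (b). We prove that (b) implies (c) in Sec.~\ref{sec:nec} and that (c) implies (a) in Sec.~\ref{sec:suf}.

In terms of the relative entropy $D(f\|\pi)=\sum_jf_j\ln(f_j/\pi_j)$,
\begin{equation}
J_\pi[f]=\int_0^1D(f\|\pi)\,ds-\int_0^1D(f\|g(\bar f))\,ds .
\label{Jentropy}
\end{equation}
The second integral is the known large deviation action of the urn \cite{FranchiniLD}. Thus (c) says that memory makes no path exponentially less likely than it is for independent steps with law $\pi$.

\section{Ensemble self-reinforcement and the elephant random walk}
\label{sec:erw}

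We begin with linear rules, for which the population can be written down. Let $\boldsymbol\alpha$ and $\boldsymbol\beta$ be nonnegative vectors whose components sum to $\alpha>0$ and $\beta>0$. Draw $q_1$ from the Dirichlet distribution $\mathrm{Dir}(\boldsymbol\alpha)$ and set
\begin{equation}
q_{n+1}=(1-w_n)q_n+w_nY_n,\qquad
Y_n\sim\mathrm{Dir}(\boldsymbol\beta),\qquad
w_n\sim\mathrm{Beta}\big(\beta,\ \alpha+n+(n-1)\beta\big),
\label{bias}
\end{equation}
with all draws independent. This Markov chain does not involve the steps. Related conjugate updates appear in state space models \cite{SM} and stick-breaking autoregressions \cite{GS}.

We show by induction that, given $\xi_1,\dots,\xi_n$, the bias $q_{n+1}$ has law $\mathrm{Dir}(\boldsymbol\alpha+S_n+n\boldsymbol\beta)$. This holds for $n=0$. If it holds for $n-1$, then by Bayes' formula the law of $q_n$ given $\xi_1,\dots,\xi_n$ is $\mathrm{Dir}(v)$, where $v=\boldsymbol\alpha+S_n+(n-1)\boldsymbol\beta$.

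Now take two independent vectors of independent Gamma variables, with shapes $v$ and $\boldsymbol\beta$. The two normalized vectors and the fraction of the total mass carried by the second are independent. Their laws are those of $q_n$, $Y_n$ and $w_n$, because the components of $v$ sum to $\alpha+n+(n-1)\beta$ for every history. So $q_{n+1}$ is distributed as the normalized sum of the two vectors, which is $\mathrm{Dir}(v+\boldsymbol\beta)$. This completes the induction. Taking the mean gives
\begin{equation}
\Prob\{\xi_{n+1}=e_j\,|\,\xi_1,\dots,\xi_n\}=\frac{\alpha_j+S_{n,j}+n\beta_j}{\alpha+n(1+\beta)} .
\label{linear}
\end{equation}
For $\beta=0$ we put $w_n=0$ and recover the result of \cite{FH}. For $\alpha=0$ we take $q_1$ to be a random vertex of $\Delta$. Given $\xi_1$, its law is the point mass $\mathrm{Dir}(S_1)$, so Eq.~\eqref{linear} still holds for $n\ge1$.

The elephant random walk on $\mathbb Z^d$ has $m=2d$. It recalls a uniformly chosen past step and repeats it with probability $p$. Otherwise it takes one of the other $m-1$ steps at random. Its rule is
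\begin{equation}
g_j(z)=\gamma z_j+\frac{1-\gamma}{m},\qquad \gamma=\frac{mp-1}{m-1}.
\label{erw}
\end{equation}
This is Eq.~\eqref{linear} with $\alpha=0$ and $\beta_j=(1-\gamma)/(m\gamma)$. Hence the population \eqref{bias} reproduces the elephant random walk for every $p>1/(2d)$. At $p=1/(2d)$ the steps are already independent.

The bias changes little from one step to the next, since $\E|q_{n+1}-q_n|\le\sqrt2\,\E w_n\le\sqrt2(1-\gamma)/n$. It also converges. Indeed, $d_n=\E|q_n-\boldsymbol\beta/\beta|^2$ satisfies $d_{n+1}\le(1-\E w_n)d_n+O(n^{-2})$ with $\sum_n\E w_n=\infty$, so $d_n\to0$.

\subsection{Superdiffusion with a tunable exponent}

Take jumps $\pm a$, symmetric parameters and $\gamma=1/(1+\beta)$. By Eq.~\eqref{linear}, the variance obeys $M_{n+1}=[1+2\gamma/(n+\gamma\alpha)]M_n+a^2$ with $M_1=a^2$. This recursion is familiar from \cite{ST}. For $\gamma\neq1/2$ its solution is
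\begin{equation}
M_n=\frac{a^2}{2\gamma-1}\left[\frac{\Gamma(1+\gamma\alpha)\,\Gamma(n+\gamma\alpha+2\gamma)}{\Gamma(\gamma\alpha+2\gamma)\,\Gamma(n+\gamma\alpha)}-n-\gamma\alpha\right].
\end{equation}
The variable $N_\mu(t)/(t/\tau_0)^\mu$ converges, with all its moments, to a Mittag-Leffler variable whose moment of order $s$ is $\Gamma(1+s)/\Gamma(1+s\mu)$. For $\gamma>1/2$ we therefore find
\begin{equation}
\mathrm{Var}[X_{N_\mu(t)}]\sim
\frac{a^2\,\Gamma(1+\gamma\alpha)\,\Gamma(1+2\gamma)}{(2\gamma-1)\,\Gamma(\gamma\alpha+2\gamma)\,\Gamma(1+2\gamma\mu)}
\left(\frac t{\tau_0}\right)^{2\gamma\mu}.
\end{equation}
The exponent $2\mu$ of \cite{FH} is the endpoint $\gamma=1$. Slowly varying heterogeneity gives every exponent between $\mu$ and $2\mu$.

\section{Entropy inequality imposed by heterogeneity}
\label{sec:nec}

We now show that (b) implies (c). From here on, $C$ and $c$ denote positive constants that depend only on $g$ and may change from line to line.

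Let $\rho_n=n^{-1}\sum_{k\le n}\E|q_{k+1}-q_k|$, and restrict $n$ to a subsequence along which $\rho_n\to0$. The variables $\xi_k-q_k$ are orthogonal, and so are the variables $\xi_k-g(z_{k-1})$. Hence the averages of $q_k$ and of $g(z_{k-1})$ over $\ell$ consecutive steps differ in mean by at most $2/\sqrt\ell$. Since $g(z_k)\to\Theta$, for fixed $\ell$ we obtain
\begin{equation}
\frac1n\sum_{k\le n}\E|q_k-\Theta|\le\ell\rho_n+\frac2{\sqrt\ell}+o(1).
\end{equation}
As $\ell$ is arbitrary, the left side tends to zero.

Fix $\pi\in\Sigma$ and a small $\varepsilon>0$. For large $n$, the event $\sum_{k\le n}|q_k-\pi|\le\varepsilon^2n$ has probability at least some $c_\varepsilon>0$. On this event, $|q_k-\pi|>\varepsilon$ for at most $\varepsilon n$ indices. Requiring the walker to follow a given sequence $\omega$ at all the other indices gives
\begin{equation}
\Prob\{\xi_k\ne\omega_k\text{ for at most }\varepsilon n\text{ indices }k\le n\}\ge c_\varepsilon(1-C\varepsilon)^n\prod_{k\le n}\pi\cdot\omega_k .
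\label{ball}
\end{equation}
The event on the left contains at most $e^{Cn\varepsilon\ln(1/\varepsilon)}$ sequences. For each of them, $z_k$ differs from its value for $\omega$ by at most $2\min(1,\varepsilon n/k)$. By Eq.~\eqref{rule}, each has probability at most $e^{Cn\varepsilon\ln(1/\varepsilon)}\prod_{k=2}^ng(z_{k-1})\cdot\omega_k$, with $z_k$ evaluated on $\omega$. Thus, uniformly in $\omega$,
\begin{equation}
\frac1n\sum_{k=2}^n\ln\frac{g(z_{k-1})\cdot\omega_k}{\pi\cdot\omega_k}\ge-C\varepsilon\ln(1/\varepsilon)-o(1).
\end{equation}
Given $f$, draw the $\omega_k$ independently with laws $n\int_{(k-1)/n}^{k/n}f\,ds$. Then $z_{\lfloor ns\rfloor}\to\bar f(s)$ in probability for $s>0$. By the martingale law of large numbers, the left side tends to $J_\pi[f]$ in probability. Letting $\varepsilon\to0$ proves (c).

\subsection{Consequence for the linearized rule}

Let $A=Dg(\pi)$, acting on $T$, and let $\langle v,w\rangle_\pi=\sum_jv_jw_j/\pi_j$. Put $f=\pi+\varepsilon v$ in Eq.~\eqref{Jentropy}, with $v$ bounded and $T$-valued. At order $\varepsilon^2$, condition (c) gives
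\begin{equation}
\int_0^1\|v-A\bar v\|_\pi^2\,ds\le\int_0^1\|v\|_\pi^2\,ds .
\end{equation}
The map $v\mapsto\bar v$ is bounded in $L^2$ by Hardy's inequality, so this extends to all square integrable complex $v$. Choose $v(s)=s^{\rho-1}w$ with $\mathrm{Re}\,\rho>1/2$. Then $\bar v=v/\rho$, and we get $\|Aw\|_\pi^2\le2\,\mathrm{Re}(\rho^*\langle Aw,w\rangle_\pi)$ for the Hermitian extension of the product. Since $\mathrm{Im}\,\rho$ is arbitrary, $\langle Aw,w\rangle_\pi$ is real for every complex $w$. Letting $\rho\to1/2$, we conclude that
\begin{equation}
A\text{ is self-adjoint for }\langle\cdot,\cdot\rangle_\pi\quad\text{and}\quad 0\le A^2\le A .
\label{local}
\end{equation}

\section{Heterogeneous population for a nonlinear memory rule}
\label{sec:suf}

We now assume (c) and construct a population satisfying (a). The probability of a trajectory is a product of factors, one for each of a sequence of time windows. We bound each factor from below by a mixture of products of one-step functions, with near equality on typical trajectories. The remainder is nonnegative, so it can be kept as a rarely selected part of the mixture. This is what makes the representation exact.

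\subsection{Splitting into one-step factors}

A \emph{splitting} of a nonnegative function of $\omega=(\omega_1,\dots,\omega_n)$ is a representation
\begin{equation}
F(\omega)=\int\prod_{k\le n}h_k^\lambda(\omega_k)\,\nu(d\lambda),\qquad h_k^\lambda\ge0,\quad\nu\ge0 .
\end{equation}
Given $\omega$ with $F(\omega)>0$, we draw the \emph{label} $\lambda$ from the law $\prod_kh_k^\lambda(\omega_k)\,\nu(d\lambda)/F(\omega)$. Its \emph{cost} at step $k$ is $\mathcal C(h_k^\lambda)$, where
\begin{equation}
\mathcal C(h)=\min\{1,\ \ln(\max h/\min h)\}.
\end{equation}
Every $F$ has a trivial splitting into indicators of single sequences. A product of splittings is a splitting, and its labels are independent given $\omega$. The costs satisfy $\mathcal C(hh')\le\mathcal C(h)+\mathcal C(h')$.

We use two standard splittings. The first is the Hubbard--Stratonovich transformation with a diagonal shift, as in \cite{BB}. Let $\zeta_k\in T$ be $\omega_k$ minus a prescribed element of $\Delta$. Suppose that a quadratic form satisfies $|W(\zeta)|\le\sum_k\kappa_k|\zeta_k|^2$ on all of $T^n$. Then $\tilde W=W+\sum_k\kappa_k|\zeta_k|^2$ is nonnegative. There is thus a centered Gaussian vector $\theta\in T^n$ with $\E e^{\theta\cdot\zeta}=e^{\tilde W}$ and $\E|\theta_k|^2\le C\kappa_k$, and
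\begin{equation}
e^{W}=\E\prod_k\exp\big(\theta_k\cdot\zeta_k-\kappa_k|\zeta_k|^2\big).
\end{equation}
Given $\omega$, the label $\theta$ is Gaussian with the same covariance and mean $\nabla\tilde W$. Since costs never exceed one,
\begin{equation}
\text{mean cost at step }k\le C\big(\sqrt{\kappa_k}+|\nabla_kW|\big).
\label{gausscost}
\end{equation}

The second is the Edwards--Sokal splitting \cite{ES}. If $|V|\le v$, write $e^V=e^{-v}+(e^V-e^{-v})$. Split the second term trivially over the steps on which $V$ depends. Given $\omega$, that term is selected with probability at most $2v$. Multiplying these splittings, we obtain for $\exp(\sum_iV_i)$
\begin{equation}
\text{mean cost at step }k\le2\sum_{i:\ V_i\text{ depends on }\omega_k}\max|V_i| .
\label{escost}
\end{equation}

\subsection{A single time window}

Let $L$ be a large integer. Consider a window $I=\{n_0+1,\dots,n\}$ with $2n_0\le n\le e^{3L}n_0$, and its factor
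\begin{equation}
F(\omega)=\prod_{k\in I}g(z_{k-1})\cdot\omega_k .
\end{equation}
This factor also depends on the steps before the window, through $S_{n_0}$.

Since $z_n\to\Theta$ almost surely, there are deterministic numbers $\eta_n\to0$, with $\eta_n\ge n^{-1/4}$, such that almost surely $|z_n-\Theta|\le\eta_n$ for all large $n$. Call $\omega$ \emph{typical} if $\mathrm{dist}(z_{n_0},\Sigma)\le\eta_{n_0}$ and
\begin{equation}
\Big|\sum_{k=i+1}^{j}[\omega_k-g(z_{k-1})]\Big|\le\sqrt{j-i}\,\ln n\qquad(n_0\le i<j\le n).
\label{typical}
\end{equation}
We will prove the following for $L\ge L_0$ and $n_0\ge N(L)$, with suitable $L_0$ and $N(L)$. The factor $F$ has a splitting with a distinguished set of \emph{regular} labels such that, for every typical $\omega$,
\begin{equation}
\begin{aligned}
\Prob\{\lambda\text{ is not regular}\}&\le n^{-1/50},\\
\E[\mathcal C(h_k^\lambda);\ \lambda\text{ regular}]&\le CL^7(k/n_0)^{1/4}&&(k\le n_0),\\
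\E[\mathcal C(h_k^\lambda/g(z_{k-1}));\ \lambda\text{ regular}]&\le CL^{-1/2}&&(k\in I).
\end{aligned}
\label{window}
\end{equation}
The quotient is taken componentwise. Below, $C_L$ may depend on $L$, and $o(\cdot)$ refers to $n_0\to\infty$ at fixed $L$, uniformly in all other variables.

We first take a noisy reading $\sigma$ of $S_{n_0}$, in the spirit of stochastic localization \cite{Eldan}:
\begin{equation}
F(\omega)=\mathrm{const}\int F(\omega)\,e^{-|S_{n_0}-\sigma|^2/2n_0}\,d\sigma .
\label{reading}
\end{equation}
The integral is over the hyperplane $\sum_j\sigma_j=n_0$, and $\sigma$ becomes part of the label. If $\mathrm{dist}(\sigma/n_0,\Sigma)>2\eta_{n_0}$, we split the integrand trivially and call these labels irregular.

Otherwise, let $\pi\in\Sigma$ be a measurably chosen point nearest to $\sigma/n_0$. For large $n_0$ we have $\sigma/n_0\in\Delta$. Define a reference trajectory by
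\begin{equation}
\hat S_{n_0}=\sigma,\qquad \hat z_k=\hat S_k/k,\qquad \hat g_k=g(\hat z_{k-1}),\qquad \hat S_k=\hat S_{k-1}+\hat g_k .
\end{equation}
Since $g(\pi)=\pi$, Gronwall's inequality gives $\hat z_k=\pi+o(1)$ and $\hat g_k=\pi+o(1)$ throughout the window. Put $\zeta_k=\omega_k-\sigma/n_0$ for $k\le n_0$ and $\zeta_k=\omega_k-\hat g_k$ for $k\in I$. The deviations from the reference trajectory are
\begin{equation}
y_k=\sum_{i\le k}\zeta_i,\qquad y=y_{n_0},\qquad u_k=\frac{y_{k-1}}{k-1}=z_{k-1}-\hat z_{k-1}\quad(k\in I),\qquad u_*=\max_{k\in I}|u_k| .
\end{equation}

\subsection{Expansion about the reference trajectory}

Write $F=\hat Fe^H$ with $\hat F=\prod_{k\in I}\hat g_k\cdot\omega_k$, and let $A_k=Dg(\hat z_{k-1})$. Substituting $\omega_k=\hat g_k+\zeta_k$ gives
\begin{equation}
H=\sum_{k\in I}\Big\{\zeta_k\cdot[\ln g(z_{k-1})-\ln\hat g_k]-D(\hat g_k\|g(z_{k-1}))\Big\}=H_2+R,
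\end{equation}
where, by Taylor's formula,
\begin{equation}
H_2=\sum_{k\in I}\Big[\langle\zeta_k,A_ku_k\rangle_{\hat g_k}-\tfrac12\|A_ku_k\|_{\hat g_k}^2\Big],
\qquad
\Big|R-\sum_{k\in I}\zeta_k\cdot r_k\Big|\le C\sum_{k\in I}|u_k|^3 .
\end{equation}
Here $r_k=\ln g(z_{k-1})-\ln g(\hat z_{k-1})-D(\ln g)(\hat z_{k-1})u_k$, so that $|r_k|\le C|u_k|^2$.

To bound $R$, divide $I$ into consecutive blocks with lengths between $\ell=\lfloor n^{2/5}\rfloor$ and $2\ell$. Let $\bar\zeta_k$ and $\bar r_k$ be the averages over the block containing $k$, and define
\begin{equation}
U=\sum_{k\in I}|u_k|^2+L^{14}\frac{|y|^2}{n_0},\qquad B=\sum_{k\in I}|\bar\zeta_k|^6 .
\end{equation}
We have $\sum\zeta_k\cdot r_k=\sum\bar\zeta_k\cdot r_k+\sum\zeta_k\cdot(r_k-\bar r_k)$. Suppose that $u_*\le\varepsilon^3$ for some $0<\varepsilon\le1$. In the first sum we use $|\bar\zeta_k|\le\varepsilon+\varepsilon^{-5}|\bar\zeta_k|^6$, which bounds it by $C\varepsilon(U+B)$.

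For the second sum, the derivatives of $r_k$ with respect to $z_{k-1}$ and $\hat z_{k-1}$ are $O(|u_k|)$. Both arguments vary by $O(\ell/n_0)$ within a block. Hence $|r_k-\bar r_k|\le C(\ell/n_0)(|u_k|+\ell/n_0)$, and the second sum is at most $\varepsilon U+Cn\ell^2/(\varepsilon n_0^2)$ in absolute value. Altogether,
\begin{equation}
|R|\le C_0\,\varepsilon\,(U+B)+C_L\,n^{-1/5}/\varepsilon\qquad\text{if }u_*\le\varepsilon^3,
\label{Rbound}
\end{equation}
where $C_0\ge1$ depends only on $g$.

Next we extract a nonnegative part of $H_2$. By Eq.~\eqref{local}, the quadratic form
\begin{equation}
G=\frac{\langle y_n,Ay_n\rangle_\pi}{2n}+\sum_{k\in I}\frac{\langle y_{k-1},(A-A^2)y_{k-1}\rangle_\pi}{2k(k-1)}
\end{equation}
is nonnegative. Self-adjointness of $A$ and summation by parts give
\begin{equation}
\sum_{k\in I}\left[\frac{\langle\zeta_k,Ay_{k-1}\rangle_\pi}{k}-\frac{\|Ay_{k-1}\|_\pi^2}{2k(k-1)}\right]
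=G-\frac{\langle y,Ay\rangle_\pi}{2n_0}-\sum_{k\in I}\frac{\langle\zeta_k,A\zeta_k\rangle_\pi}{2k}.
\end{equation}
Compare the left side with $H_2$, using $A_k=A+o(1)$ and $\hat g_k=\pi+o(1)$. On all of $T^n$ we obtain
\begin{equation}
|H_2-G|\le o(1)\sum_{k\in I}\big(|\zeta_k|^2+|u_k|^2\big)+C|y|^2/n_0 .
\label{H2G}
\end{equation}

We also need two bounds that hold for every $\omega$. Since $|u_{k+1}-u_k|\le C/n_0$, at least $cu_*n_0$ indices have $|u_k|\ge u_*/2$. Therefore
\begin{equation}
U\ge c\,u_*^3\,n_0 .
\label{Ulower}
\end{equation}
Now apply (c) with $f=\pi$ on $[0,n_0/n]$ and $f=\omega_k$ on $((k-1)/n,k/n]$ for $k\in I$. The initial interval contributes nothing to $J_\pi$. On the $k$th interval, $|\bar f-z_{k-1}|\le|y|/(k-1)+o(1)$. Summing over $k$ gives $|H-nJ_\pi[f]|\le CL|y|+o(n)$, and so
\begin{equation}
H\ge-CL|y|-o(n).
\label{Hlower}
\end{equation}

\subsection{A lower bound valid for every trajectory}

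Set $b=2C_0/L$ and $\delta=n^{-1/40}$. Let $\vartheta\in T^n$ be the centered Gaussian vector with $\E e^{\vartheta\cdot\zeta}=e^{G+bU}$. We truncate this average and write
\begin{equation}
\Psi=\E\big[e^{\vartheta\cdot\zeta};\ \max_k|\vartheta_k|\le n^{-1/4}\big]=\chi\,e^{G+bU}.
\label{Psi}
\end{equation}
Here $\chi=\Prob\{\max_k|\vartheta_k+\nabla_k(G+bU)|\le n^{-1/4}\}\le1$. The truncation also gives $\Psi\le e^{2n^{3/4}}$. Define
\begin{equation}
F_\sigma=\hat F\,e^{W}e^{-bB}\,\Psi\,e^{-\delta},\qquad W=H_2-G-(b+C_0\delta)U .
\label{minorant}
\end{equation}
Equivalently,
\begin{equation}
F_\sigma/F=\chi\exp(-R-C_0\delta U-bB-\delta).
\label{ratio}
\end{equation}
We claim that $F_\sigma\le F$ for every $\omega$ once $L$, and then $n_0$, is large. There are three cases.

\begin{enumerate}
\item If $u_*\le\delta^3$, use Eq.~\eqref{Rbound} with $\varepsilon=\delta$. Since $n^{-1/5}/\delta=o(\delta)$, it gives $|R|\le C_0\delta U+bB+\delta$. The claim follows from Eq.~\eqref{ratio}.

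\item If $\delta^3<u_*\le L^{-3}$, use Eq.~\eqref{Rbound} with $\varepsilon=1/L$, together with $\chi\le\exp(2n^{3/4}-bU)$. Then $\ln(F_\sigma/F)\le2n^{3/4}-bU/2+o(1)$. This is negative, because Eq.~\eqref{Ulower} gives $U\ge n^{31/40}/C_L$.

\item If $u_*>L^{-3}$, then $n_0\le CL^9U$ by Eq.~\eqref{Ulower}. Hence $|y|\le L^{-7}\sqrt{n_0U}\le CL^{-5/2}U$. Also $|y|\le2n_0$. Equations \eqref{H2G}, \eqref{Hlower} and \eqref{minorant} now give
\begin{equation}
\ln(F_\sigma/F)\le o(n)+CL|y|-bU\le o(n)-\big(2C_0L^{-1}-CL^{-3/2}\big)U .
\end{equation}
This is negative for $L\ge L_0$ and large $n_0$, since $U\ge n/C_L$.
\end{enumerate}

In Eq.~\eqref{reading} we can therefore write $F=F_\sigma+(F-F_\sigma)$ with both terms nonnegative. The second term is split trivially, and its labels are irregular. The regular labels come from $F_\sigma e^{-|y|^2/2n_0}$, which we split factor by factor. The function $\hat F$ is already a product, and $\Psi$ is split by its definition. We use the Gaussian splitting for $\exp(W-|y|^2/2n_0)$ and the Edwards--Sokal splitting for $e^{-bB}$.

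It remains to check Eq.~\eqref{window}. Let $\omega$ be typical. The reading $\sigma$ is Gaussian about $S_{n_0}$, so $|y|\le\sqrt{n_0}\ln n$ except with probability $Ce^{-c\ln^2n}$. For such a reading, $\mathrm{dist}(\sigma/n_0,\Sigma)\le2\eta_{n_0}$. Equation \eqref{typical} and Gronwall's inequality then give
\begin{equation}
\max_{n_0\le k\le n}|y_k|\le C_L\sqrt n\ln n,\qquad U\le C_L\ln^2n,\qquad B\le C_Ln^{-1/5}\ln^6n .
\end{equation}
For every $k\le n$, the gradients $\nabla_k$ of $G$, $U$, $|y|^2/n_0$ and $H_2$ are thus at most $C_Ln^{-1/2}\ln n$. For $H_2$ this uses summation by parts, since the coefficient of $\zeta_i$, $i>k$, in the term $\langle\zeta_i,A_iu_i\rangle_{\hat g_i}$ is $O(1/i)$ with increments $O(1/i^2)$. As $\E|\vartheta_k|^2\le C_L/n$, we get $1-\chi\le Cn\exp(-\sqrt n/C_L)$. The first of the three cases applies, so $F_\sigma/F\ge1-C_L\delta\ln^2n$. This ratio is the conditional probability of a regular label, which proves the first line of Eq.~\eqref{window}.

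For the costs, the discrete Hardy inequality and the Cauchy--Schwarz inequality give
\begin{equation}
\sum_{k\in I}|u_k|^2\le8\sum_{k\in I}|\zeta_k|^2+\frac{4|y|^2}{n_0},
\qquad
\frac{|y|^2}{n_0}\le2\sum_{k\le n_0}\Big(\frac k{n_0}\Big)^{1/2}|\zeta_k|^2 .
\end{equation}
By Eq.~\eqref{H2G}, the form $W-|y|^2/2n_0$ therefore admits the weights $\kappa_k=C/L$ for $k\in I$ and $\kappa_k=CL^{14}(k/n_0)^{1/2}$ for $k\le n_0$. Its cost is bounded by Eq.~\eqref{gausscost}.

A block of length $\ell'$ contributes $(\ell')^{-5}\sum(\zeta_{k_1}\cdot\zeta_{k_2})(\zeta_{k_3}\cdot\zeta_{k_4})(\zeta_{k_5}\cdot\zeta_{k_6})$ to $B$. At most $6(\ell')^5$ of these terms involve a given step. By Eq.~\eqref{escost}, the factor $e^{-bB}$ costs at most $Cb$ in $I$ and nothing elsewhere. The factor $\Psi$ costs at most $Cn^{-1/4}$ at each step. Finally, $\mathcal C(\hat g_k/g(z_{k-1}))\le Cu_*=o(1)$. Adding these contributions, and using $n^{-1/4}\le(k/n_0)^{1/4}$, proves the remaining lines of Eq.~\eqref{window}.

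\subsection{Joining the windows}

The bound \eqref{window} is poor for steps just before a window, so we place the windows at random. Choose integers $L_j\to\infty$ with $\max(2,L_0)\le L_j\le L_{j+1}\le L_j+1$, and put $t_{j+1}=t_j+2L_j$. If $t_1$ is large and $L_j$ grows slowly enough, then $e^{t_j}\ge N(L_j)$ for all $j$. Let $\phi$ be uniform on $[0,1]$ and independent of the walk, and set
\begin{equation}
n_j=\lceil\exp(t_j+L_j\phi)\rceil .
\end{equation}
Then Eq.~\eqref{window} applies to each window $(n_j,n_{j+1}]$ with $L=L_j$.

Run the memory walk \eqref{rule}. Let $\lambda_0$ consist of $\phi$ and the first $n_1$ steps. Given $\phi$ and the trajectory, draw the labels $\lambda_1,\lambda_2,\dots$ of the windows independently. By the definition of a splitting, the first $n_{K+1}$ steps are independent given $\lambda_0,\dots,\lambda_K$. For $n_1<k\le n_{K+1}$, the conditional law $q_k^{(K)}$ of step $k$ is proportional to $\prod h_k^{\lambda_j}$, where the product is over $j\le K$ with $n_{j+1}\ge k$.

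By martingale convergence, $q_k^{(K)}$ tends to the law $q_k$ of $\xi_k$ given all the labels. Conditional independence passes to the limit in the same way. Thus the population $(q_k)$ reproduces the walk exactly.

To see that $q_k$ converges, note that $|q_k-g(z_{k-1})|$ is at most $C$ times the sum of the costs appearing in Eq.~\eqref{window}. The sum runs over the window containing $k$ and all later windows. By Azuma's inequality, Eq.~\eqref{typical} fails with probability at most $Cn^2e^{-c\ln^2n}$. By the Borel--Cantelli lemma, almost surely all but finitely many windows are typical and have regular labels. Consequently, as $k\to\infty$,
\begin{equation}
\E|q_k-g(z_{k-1})|\le o(1)+C\,\E\sum_{j:\ n_j\ge k}\min\big\{1,\ L_j^7(k/n_j)^{1/4}\big\}.
\label{final}
\end{equation}
Let $i$ be the first index with $\lceil e^{t_i+L_i}\rceil\ge k$, so that only $j\ge i$ can contribute. The term $j=i$ exceeds $1/L_i$ only if $k\le n_i\le kL_i^{32}$, which has probability at most $C\ln L_i/L_i$. For $j>i$ we have $\ln(n_j/k)\ge L_j+j-i-3$. These terms sum to at most $C\sup_{L\ge L_i}L^7e^{-L/4}$.

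Since $L_i\to\infty$ with $k$, the right side of Eq.~\eqref{final} tends to zero. Hence $\E|q_k-\Theta|\to0$. This proves (a) and completes the proof of the equivalence.

\section{Strong memory with and without a heterogeneous counterpart}

For the elephant random walk \eqref{erw} with $0<p<1$, the map $A$ is $\gamma$ times the identity. Condition \eqref{local} fails when $\gamma<0$. Together with Sec.~\ref{sec:erw}, this shows that \emph{a slowly varying population reproduces the elephant random walk if and only if $p\ge1/(2d)$.}

Condition \eqref{local} also excludes chiral memory. Suppose a walker on $\mathbb Z^2$ rotates its recalled step by a random multiple of $90^\circ$, with all four probabilities positive. If left and right turns are not equally likely, $A$ has nonreal eigenvalues. No slowly varying population reproduces this walk, however strongly it favors repetition.

\subsection{Two possible jumps}

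For $m=2$, let the scalars $f$, $g$ and $\pi$ refer to the positive jump, and put $z(s)=\bar f(s)$. Substituting $f=z+sz'$ in Eq.~\eqref{J} and integrating by parts gives
\begin{equation}
J_\pi[f]=\Lambda(z(1))+\int_0^1\Phi(z(s))\,ds,
\label{J1d}
\end{equation}
where
\begin{equation}
\Lambda(z)=\int_\pi^z\ln\frac{g(w)(1-\pi)}{\pi[1-g(w)]}\,dw,
\qquad
\Phi(z)=\int_\pi^z\frac{g'(w)[w-g(w)]}{g(w)[1-g(w)]}\,dw .
\end{equation}
For nondecreasing $g$ we have $\Lambda\ge0$. It then suffices that each $\pi\in\Sigma$ be a global minimum of the potential $\Phi$. To identify $\Sigma$ we use the theorem of \cite{HLS80}: a fixed point is the limit with positive probability if $g'<1$ there, and with probability zero if $g'>1$.

If $g$ is nondecreasing with a single fixed point, then $w-g(w)$ has the sign of $w-\pi$. Hence $\Phi\ge0$, and \emph{every such rule is reproduced}.

Next let $g$ be nondecreasing with $g(1-z)=1-g(z)$, with $g'(1/2)>1$ and with exactly three fixed points. Then $\Sigma$ is contained in the set of the two outer fixed points. By symmetry both are global minima of $\Phi$, so the rule is again reproduced. These two cases cover the walker that recalls an odd number $r\ge3$ of steps with replacement and follows their majority with probability $1/2<p<1$ \cite{FranchiniMaj}. Its rule is increasing, symmetric and strictly convex on $[0,1/2]$. \emph{Majority memory is thus reproduced on both sides of its symmetry breaking transition, and at the transition.}

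Monotonicity alone is not sufficient. Consider
\begin{equation}
g(z)=z+\big(z-\tfrac13\big)\big(z-\tfrac13-\varepsilon\big)\big(\tfrac23-z\big).
\label{meta}
\end{equation}
For small $\varepsilon>0$, this rule is strictly increasing with values in $(0,1)$. The fixed point $\pi=1/3$ belongs to $\Sigma$, since $g'(\pi)=1-\varepsilon/3$. Take $f=2/3$ for $s\le1/2$ and $f=0$ afterwards. Then $z(1)=\pi$, and $z(s)\in(1/3,2/3]$ for $s<1$. At $\varepsilon=0$ the potential $\Phi$ is negative on this interval, so $J_\pi[f]<0$ by Eq.~\eqref{J1d}. By continuity, the same holds for small $\varepsilon>0$. This positively reinforced walk with a shallow metastable state has no slowly varying counterpart.

\section{Discussion}

When (c) holds, no statistic of passively recorded trajectories can separate strong memory from slowly varying heterogeneity. This includes time averages, aging and first passage times. An intervention can separate them. Forcing some steps changes the future of a walker that remembers them, but it leaves a preassigned sequence of biases unchanged.

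Equation \eqref{bias} suggests a possible mechanism along the lines proposed in \cite{FH}. If $q_n$ describes the proportions of different motors on a vesicle, then $w_n$ is the fraction replaced by a random new group between two jumps. A turnover with the law \eqref{bias} produces the statistics of the elephant random walk without any record of past steps.

The result has limits. For nonlinear rules, our population is not claimed to be Markovian, and we prove its convergence in probability only. Whether almost sure convergence can always be achieved remains open. Rules with vanishing probabilities are covered only by Eq.~\eqref{linear}, and walks whose step frequencies fail to converge are not treated. Finally, (c) concerns exact equality of laws. For the rule \eqref{meta} the obstruction comes from exponentially rare paths, which may be hard to observe.

\section{Summary}

We have extended ensemble self-reinforcement from the P\'olya urn to general smooth, positive memory rules with convergent step frequencies. Such a rule is reproduced exactly by a slowly varying heterogeneous population if and only if the functional \eqref{J} is nonnegative at every possible limiting frequency. The elephant random walk qualifies precisely for $p\ge1/(2d)$, with the explicit population \eqref{bias}. On the line, increasing rules with one fixed point and majority rules also qualify. Negative memory, chiral memory and the metastable rule \eqref{meta} do not. All of these statements hold for the fractional master equation with any $0<\mu\le1$.

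\end{document}
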